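\documentclass[11pt,reqno,oneside]{amsart}
\usepackage{amssymb}
\title[Conformally invariant quantizations]{A short proof of the existence of natural and conformally invariant quantizations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{lem}{Lemma}
\newtheorem{thm}[lem]{Theorem}
\newtheorem{prop}[lem]{Proposition}
\theoremstyle{definition}
\newtheorem{defi}{Definition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\Sy}{\mathcal{S}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\h}{\mathfrak{h}}
\newcommand{\gm}{\mathfrak{g}_{-1}}
\newcommand{\euler}{\mathcal{E}}
\newcommand{\tree}{\mathcal{T}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\Cf}{C^\flat}
\newcommand{\Co}{C^\omega}
\newcommand{\Ad}{\operatorname{Ad}}
\newcommand{\ad}{\operatorname{ad}}

\begin{document}
\begin{abstract}
A quantization assigns to every symbol a differential operator that has it as principal symbol. P.~Mathonet and F.~Radoux proved that, for operators between arbitrary tensor fields and outside critical situations, this can be done naturally and in terms of a conformal structure alone.

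We give a short proof of their theorem, with the same hypothesis and the same formula. When the coefficients of their operators are frozen and the argument is fixed, the results span a finite-dimensional representation of the structure group of the Cartan bundle. In this representation, their Casimir-like operator reduces to the Laplacian of the bundle, whose invariance is immediate.
\end{abstract}
\maketitle

\section{Introduction}
Let $\D(M)$ be the space of linear differential operators between two spaces of tensor fields on a manifold $M$, and let $\Sy(M)$ be the space of their principal symbols. Passing to the principal symbol discards the lower order terms of an operator, and a quantization is a linear rule $\Sy(M)\to\D(M)$ that supplies such terms. In general no rule of this kind commutes with all diffeomorphisms. A metric provides one through its Levi-Civita connection, and the problem is to find one that depends only on the conformal class of the metric.

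The flat case came first. After the work of P.~Lecomte and V.~Ovsienko on the projective group \cite{LO}, conformally equivariant quantizations were obtained in \cite{DLO} by solving an eigenvalue problem for a Casimir operator. The method was extended to other $|1|$-graded algebras in \cite{BM}.

In \cite{Lec}, P.~Lecomte conjectured that such quantizations also exist on curved manifolds. The projective case was settled by M.~Bordemann for densities \cite{Bor}. Arbitrary tensors were treated by S.~Hansoul \cite{Han} and by P.~Mathonet and F.~Radoux \cite{MR1}.

The conformal case was solved in \cite{MR}. There, a symbol is completed to an eigenfunction of an operator $\Co$, defined on the Cartan bundle by analogy with the flat Casimir operator. Invariance is deduced from a commutation relation for $\Co$. This relation requires two inductions on the order and a computation with structure constants, and the remaining steps are taken from \cite{MR1}.

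The simplest existence proof that we know in the literature is that of A.~\v{C}ap and J.~\v{S}ilhan \cite{CSi}. They lift symbols to a bundle built from adjoint tractors, using the splitting operators of A.~\v{C}ap and V.~Sou\v{c}ek \cite{CSo}. They then pair the lift with an iterated fundamental derivative, after analysing its filtration and its leading part. Their formula and their excluded weights are defined differently from those of \cite{MR}. Related constructions are given in \cite{Kro} for invariant bilinear pairings and in \cite{Rad,Sil} for densities.

In this paper, we prove the theorem of \cite{MR} itself, without the commutation relation and without tractor calculus. We fix the tensor field $f$ on which the operators act, and we apply to it operators with \emph{constant} coefficients. The resulting functions on the Cartan bundle form a finite-dimensional space that is stable under right translations. This space is therefore a representation of the structure group, with no relation to check, and in it $\Co$ becomes the Laplacian of the bundle. The argument consists of three short lemmas and Proposition~\ref{main}. The only geometric result that we quote is the existence of the normal Cartan connection, which is already needed to state the theorem.

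Several ingredients are borrowed. The maps $Q_\omega$, $\gamma$, $\Co$ and the second identity of Lemma~\ref{frozen} come from \cite{MR1,MR}, and the tree-like subspaces from \cite{DLO,BM}. The Laplacian is the curved Casimir operator of \cite{CSo}; see also \cite{Han} in the projective case. Lemma~\ref{laplace} and the device of applying a polynomial in this operator to an arbitrary lift are in \cite{CSo}, and they also underlie \cite{CSi}. The space of functions that we use plays the role of the semi-holonomic modules of \cite{CSS,ES}. Our contribution is to obtain this representation directly from $f$, and to use it to reduce $\Co$ to the Laplacian.

\section{Problem setting}
All manifolds have dimension $m=p+q\geq3$, and all metrics have signature $(p,q)$.

\subsection{Tensor fields, operators and symbols}
We fix two representations $(V_1,\rho_1)$ and $(V_2,\rho_2)$ of $GL(m,\R)$. Each is given by a Young diagram, twisted by a character $|\det|^\lambda\det^z$ with $\lambda\in\R$, $z\in\Z$. In particular, multiples of the identity matrix act by scalars. Let $\V_1(M)$ and $\V_2(M)$ be the corresponding spaces of tensor fields, and let $\D^k(M)$ consist of the linear differential operators $\V_1(M)\to\V_2(M)$ of order at most $k$. We put $\D(M)=\bigcup_k\D^k(M)$ and
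\[
S^k_{V_1,V_2}=S^k\R^m\otimes gl(V_1,V_2)\subset\otimes^k\R^m\otimes gl(V_1,V_2),
\]
where $gl(V_1,V_2)=V_1^*\otimes V_2$. The tensor fields of type $S^k_{V_1,V_2}$ form the space $\Sy^k(M)$ of symbols of degree $k$, and $\Sy(M)=\bigoplus_k\Sy^k(M)$. The principal symbol $\sigma_k:\D^k(M)\to\Sy^k(M)$ has kernel $\D^{k-1}(M)$. It is determined by
\begin{equation}\label{symb}
D(\varphi^kf)(y)=k!\,\langle\sigma_k(D),(d\varphi)^{\otimes k}\otimes f\rangle(y)
\end{equation}
for $f\in\V_1(M)$ and $\varphi\in C^\infty(M)$ with $\varphi(y)=0$.

\subsection{Natural and invariant quantizations}
A \emph{quantization} is a linear bijection $Q:\Sy(M)\to\D(M)$ such that $Q(T)\in\D^k(M)$ and $\sigma_k(Q(T))=T$ for $T\in\Sy^k(M)$. Suppose that a quantization $Q_M(g)$ is given for each pseudo-Riemannian manifold $(M,g)$. The family is \emph{natural} if
\[
Q_M(\phi^*g)(\phi^*T)=\phi^*(Q_N(g)(T))
\]
for all local diffeomorphisms $\phi:M\to N$. It is \emph{conformally invariant} if $Q_M(g)$ does not change when $g$ is multiplied by a positive function.

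\section{Conformal algebra and Cartan connection}
\subsection{The conformal algebra}
The Lie algebra of $G=O(p+1,q+1)/\{\pm1\}$ has a grading $\g=\gm\oplus\g_0\oplus\g_1$, with
\[
\gm=\R^m,\qquad\g_0=\h_0\oplus\R\euler,\qquad\h_0=so(p,q),\qquad\g_1=\R^{m*},
\]
where $\ad\euler$ is multiplication by $i$ on $\g_i$. Let $H=G_0\ltimes\exp\g_1$ be the isotropy group of a point of the M\"obius space. The group $G_0=CO(p,q)$ preserves the grading and acts on $\gm$ in the standard way. The map $(b,h)\mapsto b\exp h$ is a diffeomorphism from $G_0\times\g_1$ onto $H$.

We choose a basis $(e_i)$ of $\gm$ and a basis $(B_r)$ of $\g_0$. Their duals for the Killing form of $\g$ are bases $(\varepsilon^i)$ of $\g_1$ and $(B^r)$ of $\g_0$. One has
\begin{equation}\label{half}
\sum_i[\varepsilon^i,e_i]=\tfrac12\euler,
\end{equation}
because the Killing product of either side with $A\in\g_0$ is $-\operatorname{tr}(\ad A|_{\gm})$.

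\subsection{The Cartan connection}
The following result is classical; see \cite[Chapter IV]{Kob} and \cite[Section 1.6]{CSl}.

\begin{prop}\label{cartan}
A conformal structure on $M$ determines a principal $H$-bundle $P\to M$ whose quotient by $\exp\g_1$ is the conformal frame bundle $P_0$. It also determines a $\g$-valued one-form $\omega$ on $P$, the normal Cartan connection, such that:
\begin{enumerate}
\item[(a)] each $\omega_u:T_uP\to\g$ is bijective, $\omega^{-1}(Y)$ is the fundamental vector field of $Y\in\g_0\oplus\g_1$, and $R_a^*\omega=\Ad(a^{-1})\omega$ for $a\in H$;
\item[(b)] the $\gm$-component of $\omega$ is the pull-back of the canonical form of $P_0$;
\item[(c)] the map of frames induced by a conformal local diffeomorphism lifts to a morphism of $H$-bundles preserving $\omega$.
\end{enumerate}
\end{prop}

For $X\in\g$, let $L_X$ be the derivative along $\omega^{-1}(X)$. Property (a) gives the first of the following identities, and the second is its derivative in $a$:
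\begin{equation}\label{rules}
R_a^*\circ L_X=L_{\Ad(a)X}\circ R_a^*,\qquad[L_Y,L_X]=L_{[Y,X]},
\end{equation}
for $a\in H$, $X\in\g$ and $Y\in\g_0\oplus\g_1$.

\subsection{Equivariant functions}
Let $(W,\nu)$ be a finite-dimensional representation of $H$. A function $F:P\to W$ is \emph{equivariant} if $F(ua)=\nu(a^{-1})F(u)$ for all $a\in H$. In that case
\begin{equation}\label{inf}
L_YF=-\nu_*(Y)F\qquad(Y\in\g_0\oplus\g_1).
\end{equation}
Representations of $G_0$ are extended to $H$ by letting $\exp\g_1$ act trivially. The pull-back $\pi^*$ by the projection $\pi:P\to P_0$ then identifies tensor fields, and in particular symbols, with equivariant functions on $P$.

\section{Operators with frozen coefficients}
\subsection{The maps $Q_\omega$ and $\gamma$}
Let $\TT=\bigoplus_k\otimes^k\gm\otimes gl(V_1,V_2)$, graded by $k$, and let $\rho$ be the natural representation of $G_0$ on $\TT$. Our functions $P\to\TT$ always have bounded degree.

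\begin{defi}[\cite{MR}]
For $t=x_1\otimes\cdots\otimes x_k\otimes l\in\TT$, $f\in C^\infty(P,V_1)$ and $h\in\g_1$, put
\begin{align*}
Q_\omega(t)f&=l\circ L_{x_1}\cdots L_{x_k}f,\\
\gamma(h)t&=\sum_{i<n}x_1\otimes\cdots\widehat{x_i}\cdots\otimes[[h,x_i],x_n]\otimes\cdots\otimes x_k\otimes l\\
&\quad-\sum_ix_1\otimes\cdots\widehat{x_i}\cdots\otimes x_k\otimes\bigl(l\circ\rho_{1*}([h,x_i])\bigr).
\end{align*}
Here $x_i$ is omitted and the double bracket replaces $x_n$. Both maps are extended $C^\infty(P)$-linearly in $t$ to functions $P\to\TT$.
\end{defi}

The map $\gamma(h)$ lowers the degree by one. Since the bracket and $\rho_{1*}$ are $G_0$-equivariant, so is $\gamma:\g_1\otimes\TT\to\TT$.

\begin{defi}
For a subspace $I$ of $S^k_{V_1,V_2}$, put
\[
\tree'(I)=\sum_{n\geq1}\gamma(\g_1)^nI,\qquad\tree(I)=I\oplus\tree'(I).
\]
\end{defi}
These \emph{tree-like subspaces} are finite-dimensional, graded and stable under $\gamma(\g_1)$. They are stable under $G_0$, or under $\g_0$, whenever $I$ is.

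\subsection{Right translations}
The group $H$ acts on $C^\infty(P,V_2)$ by
\[
(\tau(a)\psi)(u)=\rho_2(a)\psi(ua).
\]
Given an equivariant function $f:P\to V_1$, we consider the linear map
\[
J:\TT\to C^\infty(P,V_2),\qquad J(t)=Q_\omega(t)f.
\]
It involves constant coefficients only. Variable coefficients $S:P\to\TT$ are recovered by
\begin{equation}\label{diag}
(Q_\omega(S)f)(u)=J(S(u))(u).
\end{equation}

\begin{lem}\label{frozen}
For $t\in\TT$, $b\in G_0$ and $h\in\g_1$, one has
\[
\tau(b)J(t)=J(\rho(b)t),\quad L_hJ(t)=J(\gamma(h)t),\quad\tau(\exp h)J(t)=J(e^{\gamma(h)}t).
\]
\end{lem}
\begin{proof}
The first identity follows from \eqref{rules} and $R_b^*f=\rho_1(b^{-1})f$. Next, $L_hf=0$, so \eqref{rules} gives
\[
L_hL_{x_1}\cdots L_{x_k}f=\sum_iL_{x_1}\cdots L_{x_{i-1}}L_{[h,x_i]}L_{x_{i+1}}\cdots L_{x_k}f.
\]
Moving $L_{[h,x_i]}$ to the right produces the first sum in $\gamma(h)t$. When it reaches $f$, it produces the second sum by \eqref{inf}. This proves the second identity. Hence $L_h^nJ(t)=J(\gamma(h)^nt)$ vanishes for large $n$, and the third identity is Taylor's formula for the polynomial $c\mapsto J(t)(u\exp ch)$.
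\end{proof}

\section{Casimir operators}
\begin{defi}[\cite{MR}]
On functions $P\to\TT$, put
\[
\Cf=-\tfrac12\rho_*(\euler)+\sum_r\rho_*(B_r)\rho_*(B^r),\qquad\Co=\Cf-2\sum_i\gamma(\varepsilon^i)L_{e_i}.
\]
\end{defi}
The operator $\Cf$ is an endomorphism of $\TT$ that commutes with $\rho(G_0)$. The sum over $r$ equals $\frac1{2m}\rho_*(\euler)^2$ plus a real multiple of the Casimir operator of $\h_0$, and $\rho_*(\euler)$ is scalar in each degree. Thus $\Cf$ acts by a real scalar on each irreducible $\h_0$-component of $S^k_{V_1,V_2}$, and this space is the direct sum of its $\Cf$-eigenspaces.

We compare $\Co$ with the \emph{Laplacian} of $P$,
\[
\Delta=\sum_i(L_{e_i}L_{\varepsilon^i}+L_{\varepsilon^i}L_{e_i})+\sum_rL_{B^r}L_{B_r}.
\]
This is a scalar operator, which acts componentwise on vector-valued functions.

\begin{lem}\label{laplace}
Let $(W,\nu)$ be a finite-dimensional representation of $H$. If $F:P\to W$ is equivariant, then so is $\Delta F$, and
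\[
\Delta F=-\tfrac12\nu_*(\euler)F+\sum_r\nu_*(B_r)\nu_*(B^r)F-2\sum_i\nu_*(\varepsilon^i)L_{e_i}F.
\]
\end{lem}
\begin{proof}
We have $\Delta=\sum_nL_{X_n}L_{X^n}$ for any pair of Killing-dual bases of $\g$. Since $\Ad(a)$ maps dual bases to dual bases, \eqref{rules} shows that $\Delta$ commutes with $R_a^*$. Hence $\Delta F$ is equivariant. By \eqref{rules} and \eqref{half},
\[
\Delta=\tfrac12L_\euler+\sum_rL_{B^r}L_{B_r}+2\sum_iL_{e_i}L_{\varepsilon^i},
\]
and the formula follows from \eqref{inf}.
\end{proof}

\section{Construction of the quantization}
\subsection{The eigenvalue problem}
\begin{defi}[\cite{MR}]
The pair $(V_1,V_2)$ is \emph{critical} if, for some $k$ and some irreducible $\h_0$-component $I$ of $S^k_{V_1,V_2}$, the eigenvalue of $\Cf$ on $I$ is also an eigenvalue of $\Cf$ on $\tree'(I)$.
\end{defi}
Since $\tree'(I_1+I_2)=\tree'(I_1)+\tree'(I_2)$, the condition is the same if $I$ runs over the eigenspaces of $\Cf$ in $S^k_{V_1,V_2}$. We work with these, because they are stable under the whole group $G_0$.

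From now on, $(V_1,V_2)$ is not critical. Let $I\subset S^k_{V_1,V_2}$ be the eigenspace of eigenvalue $\alpha$, and let $\chi$ be the characteristic polynomial of $\Cf$ on $\tree'(I)$. Then $\chi(\alpha)\neq0$, and we set
\[
\theta=(\chi/\chi(\alpha))^k,\qquad E=C^\infty(P,\tree'(I)).
\]

\begin{lem}\label{eigen}
For each $T\in C^\infty(P,I)$ there is exactly one $\hat T\in T+E$ such that $\Co\hat T=\alpha\hat T$. Moreover, $\hat T=\theta(\Co)S$ for every $S\in T+E$.
\end{lem}
\begin{proof}
The operator $\Co$ preserves $E$, and $\Co-\Cf$ lowers the degree. Since $\chi(\Cf)$ vanishes on $E$, the operator $\chi(\Co)$ lowers the degree on $E$. The degrees in $E$ are less than $k$, so $\theta(\Co)E=0$. Hence $\hat T:=\theta(\Co)S$ does not depend on $S\in T+E$.

We have $(\Co-\alpha)S\in E$. Applying $\theta(\Co)$ gives $(\Co-\alpha)\hat T=0$, and $\theta(\alpha)=1$ gives $\hat T\in S+E=T+E$. Finally, if $S$ is itself a solution, then $\hat T=\theta(\alpha)S=S$.
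\end{proof}

\begin{defi}
The map $R$ is the linear extension of $T\mapsto\hat T$ to the space $\bigoplus_kC^\infty(P,S^k_{V_1,V_2})$.
\end{defi}
If $T$ has values in an irreducible component $I_1\subset I$, then $\hat T=\theta(\Co)T$ has values in $\tree(I_1)$. So $\hat T$ solves the eigenvalue problem posed in \cite{MR}, and $R$ is the map defined there.

\subsection{Invariance}
\begin{prop}\label{main}
If $T:P\to I$ and $f:P\to V_1$ are equivariant, then so is $Q_\omega(\hat T)f$.
\end{prop}
\begin{proof}
The statement is local on $M$, so we may assume that $P$ has a section $s$. By Lemma~\ref{frozen}, the finite-dimensional space $W=J(\tree(I))$ is stable under $\tau(H)$. It is a smooth representation of $H$, and on $\tree(I)$ we have
\begin{equation}\label{inter}
\tau_*(A)J=J\rho_*(A),\qquad\tau_*(h)J=J\gamma(h)\qquad(A\in\g_0,\ h\in\g_1).
\end{equation}
Call $S:P\to\tree(I)$ \emph{admissible} if the function $JS:P\to W$, $u\mapsto J(S(u))$, is equivariant.

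\emph{The set $T+E$ contains an admissible function.} Write $u\in P$ as $u=s(y)\,b\exp h$, with $y\in M$, $b\in G_0$, $h\in\g_1$, and put
\[
S(u)=e^{-\gamma(h)}T(u).
\]
Then $S\in T+E$. Since $T(u)=\rho(b^{-1})T(s(y))$, Lemma~\ref{frozen} gives
\[
J(S(u))=\tau(b\exp h)^{-1}J(T(s(y))),
\]
so $JS$ is equivariant.

\emph{If $S$ is admissible, then so is $\Co S$.} Apply Lemma~\ref{laplace} to the $W$-valued function $JS$. As $J$ is a fixed linear map, $L_{e_i}(JS)=J(L_{e_i}S)$. By \eqref{inter}, the formula of the lemma reads
\[
\Delta(JS)=J(\Co S),
\]
and the left-hand side is equivariant.

These two facts and Lemma~\ref{eigen} show that $\hat T=\theta(\Co)S$ is admissible. Using \eqref{diag}, we get for $a\in H$
\begin{align*}
(Q_\omega(\hat T)f)(ua)&=\bigl(\tau(a^{-1})J(\hat T(u))\bigr)(ua)\\
&=\rho_2(a^{-1})J(\hat T(u))(u)=\rho_2(a^{-1})(Q_\omega(\hat T)f)(u).\qedhere
\end{align*}
\end{proof}

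We can now conclude.

\begin{thm}[Mathonet--Radoux]
Let $(V_1,V_2)$ be a pair that is not critical. For a metric $g$ on $M$, let $(P,\omega)$ be associated with its conformal class. Then
\[
Q_M(g)(T)(f)=(\pi^*)^{-1}\bigl[Q_\omega(R(\pi^*T))(\pi^*f)\bigr],\qquad T\in\Sy(M),\ f\in\V_1(M),
\]
is a natural and conformally invariant quantization.
\end{thm}
\begin{proof}
The components of $\pi^*T$ in the eigenspaces of $\Cf$ are equivariant, because these eigenspaces are $G_0$-stable. By Proposition~\ref{main}, the function in brackets is equivariant, so the formula makes sense.

Let $T\in\Sy^k(M)$. Then $R(\pi^*T)-\pi^*T$ has degree less than $k$, so $Q_M(g)(T)$ has order at most $k$. Let $\varphi\in C^\infty(M)$ vanish at $y$. When the operator is applied to $\varphi^kf$, the only terms that survive above $y$ are those of degree $k$ in which each derivative falls on a different factor $\varphi$. By Proposition~\ref{cartan}(b), $L_x\varphi(u)$ is the value of $d\varphi$ on the vector with coordinates $x\in\gm$ in the frame $\pi(u)$. So \eqref{symb} gives $\sigma_k(Q_M(g)(T))=T$. The linear map $Q_M(g)$ thus induces the identity on the associated graded spaces, and is therefore bijective.

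The formula involves $g$ only through $(P,\omega)$, which proves conformal invariance. Finally, $Q_\omega$ and $R$ are built from the operators $L_X$ and from linear maps and polynomials that do not depend on $M$. Naturality follows from Proposition~\ref{cartan}(c).
\end{proof}

\subsection{Final remarks}
The proof treats each eigenspace $I$ separately, so it quantizes the symbols of type $I$ whenever $\chi(\alpha)\neq0$. For example, take first order operators from $\lambda$-densities to $\mu$-densities, and put $\delta=\mu-\lambda$. The eigenvalue of $\Cf$ in degree one exceeds that in degree zero by $1-\delta$. For $T=\sum_iT^ie_i$ and $\delta\neq1$ one finds the familiar formula
\[
\hat T=T+\frac{\lambda}{1-\delta}\sum_iL_{e_i}T^i.
\]
If $\lambda=0$, then $\tree'(I)=0$ and no value of $\delta$ is excluded. The module used in \cite{CSi} is in this case $(\g/\g_1)\otimes V_2$. It contains $\euler\otimes V_2$, and therefore excludes $\delta=1$. The two hypotheses thus differ already in degree one.

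The curvature of $\omega$ plays no part in the argument, because no two derivatives along $\gm$ are ever exchanged. Normality serves only to make $\omega$ natural. The proof therefore carries over to the other $|1|$-graded geometries with a natural Cartan connection, provided $\Cf$ is diagonalizable on the symbols.

\begin{thebibliography}{99}

\bibitem{BM}
F.~Boniver and P.~Mathonet.
\newblock IFFT-equivariant quantizations.
\newblock {\em J. Geom. Phys.}, 56(4):712--730, 2006.

\bibitem{Bor}
M.~Bordemann.
\newblock Sur l'existence d'une prescription d'ordre naturelle projectivement invariante.
\newblock arXiv:math/0208171.

\bibitem{CSi}
A.~\v{C}ap and J.~\v{S}ilhan.
\newblock Equivariant quantizations for AHS-structures.
\newblock {\em Adv. Math.}, 224:1717--1734, 2010. arXiv:0904.3278.

\bibitem{CSl}
A.~\v{C}ap and J.~Slov\'ak.
\newblock {\em Parabolic Geometries I: Background and General Theory}.
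\newblock Math. Surveys Monogr. 154, Amer. Math. Soc., 2009.

\bibitem{CSS}
A.~\v{C}ap, J.~Slov\'ak, and V.~Sou\v{c}ek.
\newblock Invariant operators on manifolds with almost Hermitian symmetric structures. I. Invariant differentiation.
\newblock {\em Acta Math. Univ. Comenian. (N.S.)}, 66(1):33--69, 1997.

\bibitem{CSo}
A.~\v{C}ap and V.~Sou\v{c}ek.
\newblock Curved Casimir operators and the BGG machinery.
\newblock {\em SIGMA}, 3:111, 2007. arXiv:0708.3180.

\bibitem{DLO}
C.~Duval, P.~Lecomte, and V.~Ovsienko.
\newblock Conformally equivariant quantization: existence and uniqueness.
\newblock {\em Ann. Inst. Fourier (Grenoble)}, 49(6):1999--2029, 1999.

\bibitem{ES}
M.~Eastwood and J.~Slov\'ak.
\newblock Semiholonomic Verma modules.
\newblock {\em J. Algebra}, 197:424--448, 1997.

\bibitem{Han}
S.~Hansoul.
\newblock Existence of natural and projectively equivariant quantizations.
\newblock {\em Adv. Math.}, 214(2):832--864, 2007.

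\bibitem{Kob}
S.~Kobayashi.
\newblock {\em Transformation Groups in Differential Geometry}.
\newblock Springer, 1972.

\bibitem{Kro}
J.~Kroeske.
\newblock Invariant bilinear differential pairings on parabolic geometries.
\newblock Thesis, arXiv:0904.3311.

\bibitem{Lec}
P.~Lecomte.
\newblock Towards projectively equivariant quantization.
\newblock {\em Progr. Theoret. Phys. Suppl.}, 144:125--132, 2001.

\bibitem{LO}
P.~Lecomte and V.~Ovsienko.
\newblock Projectively equivariant symbol calculus.
\newblock {\em Lett. Math. Phys.}, 49(3):173--196, 1999.

\bibitem{MR1}
P.~Mathonet and F.~Radoux.
\newblock Cartan connections and natural and projectively equivariant quantizations.
\newblock {\em J. Lond. Math. Soc. (2)}, 76(1):87--104, 2007.

\bibitem{MR}
P.~Mathonet and F.~Radoux.
\newblock Existence of natural and conformally invariant quantizations of arbitrary symbols.
\newblock arXiv:0811.3710.

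\bibitem{Rad}
F.~Radoux.
\newblock An explicit formula for the natural and conformally invariant quantization.
\newblock arXiv:0902.1543.

\bibitem{Sil}
J.~\v{S}ilhan.
\newblock Conformally invariant quantization -- towards complete classification.
\newblock arXiv:0903.4798.

\end{thebibliography}
\end{document}
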